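# The oracle complexity of stochastic pseudomonotone variational inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extragradient methods for stochastic pseudomonotone variational inequalities, including the linesearch method of Xiao, Shanbhag and Xie, use $O(\varepsilon^{-4})$ oracle calls to reach residual $\varepsilon$. Under the assumptions of that paper, we give a projection method that uses $\tilde O(\varepsilon^{-2})$ calls and knows neither the Lipschitz constant nor the variance. The bound is optimal up to logarithms, jointly in all problem parameters. Its two structural hypotheses are both needed. The complexity returns to $\varepsilon^{-4}$ if only the mean operator is Lipschitz. It also returns to $\varepsilon^{-4}$ if pseudomonotonicity is weakened to the Minty condition, even with additive noise.

## 1. Introduction

### 1.1 Setting

Let $X\subseteq\mathbb R^d$ be closed and convex, with normal cone $N_X$ and projection $\Pi_X$. Write $B(x,r)$ for the closed Euclidean ball. Let $F:X\to\mathbb R^d$ be $L$-Lipschitz, and define
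$$\operatorname{res}(x)=\operatorname{dist}\big(0,F(x)+N_X(x)\big).$$
The solutions of the variational inequality are the zeros of $\operatorname{res}$. We are given $x_0\in X$ and $D>0$ such that some solution lies in $B(x_0,D)$. For compact $X$, its diameter is such a $D$.

The goal is a point $x$ with $\mathbb E\operatorname{res}(x)\le\varepsilon$. This also bounds the natural residual used in [1], because $\|x-\Pi_X(x-tF(x))\|/t\le\operatorname{res}(x)$ for all $t>0$.

The map $F$ is *pseudomonotone* if, for all $x,y\in X$,
$$\langle F(x),y-x\rangle\ge0\ \Longrightarrow\ \langle F(y),y-x\rangle\ge0 .$$
It is *quasimonotone* if this implication holds whenever the first inequality is strict. It satisfies the *Minty condition* if some $x^*\in X\cap B(x_0,D)$ has $\langle F(x),x-x^*\rangle\ge0$ for all $x\in X$. Pseudomonotonicity implies the other two properties.

We have $F(x)=\mathbb E\tilde F(x,\xi)$. One *oracle call* returns $\tilde F(x,\xi)$ at a chosen $x\in X$, for a fresh sample $\xi$ or one drawn earlier. The algorithm sees only the returned vectors. We consider two assumptions:

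- **(V)** $\mathbb E\|\tilde F(x,\xi)-F(x)\|^2\le\sigma^2$ for all $x\in X$.
- **(S)** $\mathbb E\|\tilde F(x,\xi)-\tilde F(y,\xi)\|^2\le L^2\|x-y\|^2$ for all $x,y\in X$.

Assumption A of [1] implies pseudomonotonicity, (V) and (S). The linesearch in [1] also evaluates one sample at several points.

### 1.2 Previous results

For pseudomonotone maps, an exact oracle gives complexity $O(\varepsilon^{-2})$ (Dang and Lan [2]). With noise, the bound $\tilde O(\varepsilon^{-4})$ is due to Iusem, Jofré, Oliveira and Thompson [3]. It was also obtained by Boţ et al. [4], Kotsalis, Lan and Li [5], and Xiao, Shanbhag and Xie [1].

These rate proofs use pseudomonotonicity only through the Minty condition. Under that condition and (V), $K$ extragradient iterations with batch size $b$ give $\mathbb E\operatorname{res}^2=O(L^2D^2/K+\sigma^2/b)$. The resulting complexity is
$$O\big(L^2D^2\varepsilon^{-2}+\sigma^2L^2D^2\varepsilon^{-4}\big).\tag{1}$$

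Tran-Dinh et al. [6] report $\tilde O(\varepsilon^{-10/3})$ using variance reduction under (V), (S) and a weak Minty condition. Zhang et al. [7] announce an $\varepsilon^{-4}$ lower bound for weak Minty root finding.

For *monotone* maps the complexity is $\Theta(\varepsilon^{-1})$ with an exact oracle [8, 10] and $\tilde\Theta(\varepsilon^{-2})$ with noise [9, 10, 11]. The stochastic methods add strongly monotone regularizers to $F$, an operation that does not preserve pseudomonotonicity.

### 1.3 New results

**Theorem 1.** Let $F$ be pseudomonotone. Assume (S), and assume (V) at the single point $x_0$. The algorithm of Section 2 takes as input $x_0$, $D$, a budget $N\ge1280$ and an arbitrary initial stepsize $\bar t>0$. It makes at most $N$ oracle calls and returns $\hat z\in X$ with
$$\big(\mathbb E\operatorname{res}(\hat z)^2\big)^{1/2}\le C\,\frac{\sigma\log^3N+LD\log^{7/2}N}{\sqrt N}+\frac{D}{\bar t\sqrt N},\tag{2}$$
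where $C$ is an absolute constant. It takes $O(N)$ steps, each either explicit or a backtracking search using projections onto $X$.

A large $\bar t$ costs only logarithmically many projections per step, and no oracle calls. The oracle complexity is therefore
$$\tilde O\big((L^2D^2+\sigma^2)/\varepsilon^2\big).$$

**Theorem 2.** If $X\subseteq B(x_0,D)$, then (2) is attainable with $3N$ oracle calls when $F$ is only quasimonotone. No Minty condition is assumed.

**Theorem 3.** There is an absolute constant $c_0>0$ with the following property. Let $L,D>0$, $\sigma\ge0$ and $0<\varepsilon\le c_0LD$, and put $\kappa=LD/\varepsilon$. Let $X=B(0,D)$, $x_0=0$, and let $d$ be large enough. A randomized algorithm that makes at most $N$ calls and guarantees $\mathbb E\operatorname{res}\le\varepsilon$ must have:

- **(a)** $N\ge c_0\big(\kappa^2/\log^2\kappa+\sigma^2/\varepsilon^2\big)$ on pseudomonotone problems satisfying (V) and (S).
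- **(b)** $N\ge c_0\,(\kappa^2/\log^2\kappa)\,(1+\sigma^2/\varepsilon^2)$ on pseudomonotone problems satisfying (V).
- **(c)** $N\ge c_0\,\kappa^2\sigma^2/\varepsilon^2$ on Minty problems satisfying (V) and (S), even if $\tilde F(x,\xi)-F(x)$ does not depend on $x$.

Part (a) matches Theorems 1 and 2 up to logarithms. Parts (b) and (c) match the $\varepsilon^{-4}$ term of (1), the latter with no logarithmic loss. Up to logarithms, the complexities are now as follows.

| Operator | Exact oracle | (V) and (S) | (V) only |
|---|---|---|---|
| Monotone | $\varepsilon^{-1}$ | $\varepsilon^{-2}$ | $\varepsilon^{-2}$ |
| Pseudomonotone | $\varepsilon^{-2}$ (Thm 3a) | $\varepsilon^{-2}$ (Thm 1) | $\varepsilon^{-4}$ (Thm 3b) |
| Minty | $\varepsilon^{-2}$ | $\varepsilon^{-4}$ (Thm 3c) | $\varepsilon^{-4}$ |

By part (c), no dimension-free analysis that uses only the Minty condition, (V) and (S) can improve on $\varepsilon^{-4}$. In particular, the rate reported in [6] cannot hold with dimension-free constants on that whole class. This differs from nonconvex minimization, where (S) improves $\varepsilon^{-4}$ to $\varepsilon^{-3}$ [12].

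### 1.4 The idea

An extragradient step lowers the squared distance to $x^*$ by about $\varepsilon^2/L^2$. A systematic error $\delta$ in $F$ can raise it by $\delta D/L$. This forces $\delta\lesssim\varepsilon^2/(LD)$, and such accuracy costs $\varepsilon^{-4}$ samples.

Pseudomonotonicity, unlike the Minty condition, passes to subsets: *every* compact convex subset of $X$ has its own Minty point. We confine the iterates to nested balls and measure progress in each ball against a Minty point of that ball. This tolerates errors of order $\varepsilon/\log^2N$. The same nested balls provide estimates of that accuracy at total cost $\tilde O(\varepsilon^{-2})$.

The binary recursion with radius ratio just below $\sqrt2$ follows Chubanov's method for linear feasibility [13]. Switching between operator steps and constraint steps goes back to Polyak [14]. The estimator combines nested variance reduction [15] with a median of means [16].

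## 2. The algorithm

Let $k\ge4$ be the largest integer with $5k^22^k\le N$. Set
$$R_k=2D,\qquad R_{j-1}^2=\tfrac12\big(1+\tfrac1k\big)R_j^2,\qquad M=250k,\qquad s=R_0/M .$$

The algorithm calls $\mathrm{Run}(k,x_0)$. Each call of Run is a *node* of a binary tree, and is *open* until it returns. Each call of Step is a *step* $i$. A step carries a weight $\omega_i$, initially $1$.

**Run$(j,x)$.** This node $v$ has level $j$, center $x_v=x$ and radius $R_v=R_j$.

1. *Estimate.* Form $2k$ estimates $E_v^1,\dots,E_v^{2k}$ of $F(x_v)$, each with its own fresh samples.
   - At the root, $E_v^a$ is the mean of $2^k$ values $\tilde F(x_0,\xi)$.
   - If $v$ has parent $w$, then $E_v^a$ is $E_w^a$ plus the mean of $2^j$ values $\tilde F(x_v,\xi)-\tilde F(x_w,\xi)$.
   - If $j=0$, consider for each estimate the smallest ball centered at it that contains at least $k+1$ of the estimates. Let $\hat F_v$ be the estimate whose ball is smallest.
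2. *Move.* Set $y=x$. If $j\ge1$, execute $y\leftarrow\mathrm{Run}(j-1,y)$ twice. If $j=0$, execute $y\leftarrow\mathrm{Step}(y)$ exactly $2M^2$ times. Call the final point $\bar y_v$.
3. *Close.* Let $\mathcal W_v$ be the set of wall steps of $v$, defined below. With the current weights, put
$$V_v=\sum_{i\in\mathcal W_v}\omega_i\nu_i,\qquad p_v=\frac{\bar y_v+\sum_{i\in\mathcal W_v}\omega_i\nu_iz_i}{1+V_v}.$$
Divide the weight of every step made during $v$ by $1+V_v$. Return $p_v$.

**Step$(y)$.** Put $y_i=y$, and return the following point $z_i$.

- *Wall step.* If $\|y-x_w\|>R_w+s$ for some open node $w$, take the one of lowest level. Set
$$z_i=y-s\,\frac{y-x_w}{\|y-x_w\|},\qquad \nu_i=\frac{s}{\|z_i-x_w\|},$$
and add $i$ to $\mathcal W_w$.
- *Operator step.* Otherwise let $\hat F_i=\hat F_v$, where $v$ is the open node of level $0$. Let $t_i$ be the first of $\bar t,\bar t/2,\bar t/4,\dots$ for which $z_i=\Pi_X(y-t_i\hat F_i)$ satisfies $\|z_i-y\|\le2s$.

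**Output.** Choose the operator step that minimizes $\|y_i-z_i\|/t_i$. Call the minimum $\hat\varepsilon$, and output $\hat z=z_i$. The first step is an operator step, so this is well defined.

There are $2^{k-j}$ nodes of level $j$. Hence the number of oracle calls is $2k(2k+1)2^k\le N$, and the number of steps is $2M^22^k=O(N)$. Backtracking stops at the latest when $t\|\hat F_i\|\le2s$.

## 3. Deterministic analysis

In this section the vectors $\hat F_i$ are arbitrary. Call $u\in X$ *$\delta$-good* for an operator step $i$ if
$$\langle\hat F_i,z_i-u\rangle\ge-\delta\|z_i-u\|.$$

**Proposition 4.** Let $\delta\ge0$, and suppose that:

- **(H1)** for every nonempty set $I$ of operator steps, some $u\in\operatorname{conv}\{z_i:i\in I\}$ is $\delta$-good for all $i\in I$;
- **(H2)** some $u\in X\cap B(x_0,D)$ is $\delta$-good for all operator steps.

Then $\hat\varepsilon\le\max\{s/\bar t,\ 4000k^2\delta\}$.

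The rest of this section proves the proposition.

### 3.1 Steps and weights

Write $g_i=y_i-z_i$ and $\bar R_j=R_j+3s\le1.01R_j$. Let
$$K_v=X\cap\bigcap_wB(x_w,\bar R_w),$$
where $w$ ranges over $v$ and its ancestors.

**Lemma 5.** The center $x_v$ and all iterates computed during $v$ lie in $K_v$.

*Proof.* Induct in order of execution. The claim holds for the root's center. A child's center lies in the parent's set, and hence in its own. The point $p_v$ is a convex combination of points of $K_v$, and $K_v$ is contained in the parent's set.

It remains to consider a step from $y\in K_v$, where $v$ has level $0$. An operator step starts within $R_w+s$ of every open center $x_w$, stays in $X$, and moves at most $2s$. A wall step of $w$ stays on the segment $[y,x_w]\subseteq K_w$. It starts within $R_{w'}+s$ of $x_{w'}$ for every open $w'$ of lower level, and moves exactly $s$. In both cases $z_i\in K_v$. ∎

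For $y\in X$, the ratio $\|y-\Pi_X(y-t\hat F_i)\|/t$ is nonincreasing in $t$ [17, Lemma 2.2]. So an operator step that backtracks at least once has $\|g_i\|>s$. If some operator step has $\|g_i\|<s$, then $t_i=\bar t$, so $\hat\varepsilon\le s/\bar t$ and we are done. We may therefore assume
$$s\le\|g_i\|\le2s\quad\text{for all steps }i.$$

An operator step satisfies $g_i\in t_i\hat F_i+N_X(z_i)$. A wall step of $w$ satisfies $g_i=\nu_i(z_i-x_w)$ and $\|z_i-x_w\|>R_w$.

From now on $\omega_i$ denotes the *final* weight of step $i$. For a node $v$, define
$$\omega_v=\prod_{w\text{ proper ancestor of }v}(1+V_w)^{-1},\qquad \omega_v'=\frac{\omega_v}{1+V_v}.$$
The children of $v$ have weight $\omega'_v$. If $v$ has level $0$, so do its steps. The final weight of any step made during $v$ is $\omega'_v$ times its weight when $V_v$ was computed. Hence
$$\omega_v=\omega_v'+\sum_{i\in\mathcal W_v}\omega_i\nu_i,\qquad \omega_vp_v=\omega'_v\bar y_v+\sum_{i\in\mathcal W_v}\omega_i\nu_iz_i.\tag{3}$$

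### 3.2 A node acts like one long step

Let $\mathcal I_v$ consist of the steps made during $v$ that are either operator steps or wall steps of proper ancestors of $v$. Put $Q_0=2R_0^2$, and $Q_j=(1+1/k)R_j^2$ for $j\ge1$.

**Lemma 6.** For every node $v$ of level $j$ and every $u\in\mathbb R^d$,
$$2\sum_{i\in\mathcal I_v\cup\mathcal W_v}\omega_i\langle g_i,z_i-u\rangle\le\omega_v'\big(\|u-x_v\|^2-\|u-\bar y_v\|^2-Q_j\big),\tag{4}$$
$$2\sum_{i\in\mathcal I_v}\omega_i\langle g_i,z_i-u\rangle\le\omega_v\big(\|u-x_v\|^2-\|u-p_v\|^2-R_j^2\big).\tag{5}$$

*Proof.* Induct on $j$, using the identity
$$2\langle y-z,z-u\rangle=\|u-y\|^2-\|u-z\|^2-\|y-z\|^2.\tag{6}$$

For $j=0$, the set $\mathcal I_v\cup\mathcal W_v$ contains all $2M^2$ steps of $v$. Summing (6) over them gives (4), because $2M^2s^2=Q_0$.

For $j\ge1$, this set is the disjoint union of $\mathcal I_{v_1}$ and $\mathcal I_{v_2}$, where $v_1,v_2$ are the children. Add (5) for the two children. Since $x_{v_1}=x_v$, $x_{v_2}=p_{v_1}$, $p_{v_2}=\bar y_v$ and $2R_{j-1}^2=Q_j$, this gives (4).

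To pass from (4) to (5), let $i\in\mathcal W_v$. By (6),
$$-2\langle g_i,z_i-u\rangle=2\nu_i\langle x_v-z_i,z_i-u\rangle\le\nu_i\big(\|u-x_v\|^2-\|u-z_i\|^2-R_j^2\big).$$
Multiply by $\omega_i$ and add these inequalities to (4). Then use $Q_j\ge R_j^2$, the identities (3), and convexity of $\|u-\cdot\|^2$. ∎

### 3.3 Summing over scales

Define
$$W=\sum_{\text{operator steps}}\omega_it_i>0,\qquad m_j=\sum_{v\text{ of level }j}\omega_v,\qquad A=\sum_{j=0}^kR_jm_j.$$
By Lemma 5 and (3),
$$s\sum_{\text{wall steps}}\omega_i=\sum_v\sum_{i\in\mathcal W_v}\omega_i\nu_i\|z_i-x_v\|\le1.01A.\tag{7}$$

Fix a node $v$ of level $j$. By (H1) and Lemma 5, some $u\in K_v$ is $\delta$-good for all operator steps made during $v$. If there are no such steps, take $u=x_v$. Each such operator step satisfies
$$\langle g_i,z_i-u\rangle\ge t_i\langle\hat F_i,z_i-u\rangle\ge-2\bar R_j\delta t_i.$$
Each wall step of $w$, where $w$ is $v$ or an ancestor of $v$, satisfies
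$$\langle g_i,z_i-u\rangle\ge s\big(\|z_i-x_w\|-\|u-x_w\|\big)\ge-3s^2.$$

Insert these bounds in (4) and use $\|u-x_v\|\le\bar R_j$. Sum over the nodes of level $j$, which have disjoint sets of steps. By (7),
$$(Q_j-\bar R_j^2)\sum_{v\text{ of level }j}\omega'_v\le5R_j\delta W+7sA.\tag{8}$$

*Levels $j\ge1$.* Here $\sum_v\omega_v'=m_{j-1}/2$, and
$$Q_j-\bar R_j^2\ge R_j^2(1/k-7/M)\ge R_j^2/(2k).$$
So (8) gives
$$R_{j-1}m_{j-1}\le R_jm_{j-1}\le20k\,\delta W+28k\frac{s}{R_j}A.\tag{9}$$

*The root.* For the root, $\omega_v=1$ and $\mathcal I_v$ is the set of all operator steps. Apply (5) to the point from (H2):
$$-2\delta W(\bar R_k+D)\le D^2-R_k^2.$$
Since $R_k=2D$, this gives $R_km_k=R_k\le5\delta W$.

We have $R_{j-1}/R_j\le\sqrt{5/8}$, so $\sum_{j\ge1}s/R_j\le4/M$. Add (9) for $j=1,\dots,k$ to the bound for the root:
$$A\le(20k^2+5)\delta W+\tfrac{112k}{M}A\le(20k^2+5)\delta W+\tfrac12A.$$
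Thus $A\le41k^2\delta W$.

*Level $0$.* Here $\sum_v\omega'_v=(2M^2)^{-1}\sum_i\omega_i$, and $Q_0-\bar R_0^2\ge\frac23M^2s^2$. So (8) gives
$$s\sum_i\omega_i\le15M\delta W+21A\le(3750k+861k^2)\,\delta W\le1800k^2\delta W.$$

Finally,
$$\hat\varepsilon\,W\le\sum_{\text{operator steps}}\omega_i\|g_i\|\le2s\sum_i\omega_i\le3600k^2\delta W.$$
This proves Proposition 4. ∎

## 4. Proof of Theorem 1

Set
$$\delta=\max_{v\text{ of level }0}\|\hat F_v-F(x_v)\|+L\bar R_0,\qquad S^2=2^{-k}(\sigma^2+23kL^2D^2).$$
By Lemma 5, every operator step satisfies $\|\hat F_i-F(z_i)\|\le\delta$. Since $g_i/t_i\in\hat F_i+N_X(z_i)$,
$$\operatorname{res}(\hat z)\le\hat\varepsilon+\delta.\tag{10}$$

**Lemma 7.** $(\mathbb E\delta^2)^{1/2}\le11S$.

*Proof.* The radii satisfy $R_j^2\le4eD^22^{j-k}$. Let $e_v^a=E_v^a-F(x_v)$.

Suppose $v$ has level $j$ and parent $w$. Condition on everything before the samples of $v$ are drawn. The increments $e_v^a-e_w^a$ are then independent over $a$ and have mean zero. By (S) and Lemma 5, their second moments are at most
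$$2^{-j}L^2\bar R_{j+1}^2\le\beta:=23L^2D^22^{-k}.$$
So for every set $J\subseteq\{1,\dots,2k\}$ and every constant $b\ge0$,
$$\mathbb E\prod_{a\in J}\big(\|e_v^a\|^2+b\big)\le\mathbb E\prod_{a\in J}\big(\|e_w^a\|^2+b+\beta\big).$$
Iterate up to the root, where the errors are independent with second moments at most $\sigma^22^{-k}$. This gives
$$\mathbb E\prod_{a\in J}\|e_v^a\|^2\le S^{2|J|}.$$

Now let $v$ have level $0$. Suppose $k+1$ estimates lie within $r$ of $F(x_v)$. Then the selected ball has radius at most $2r$ and contains one of them, so $\|\hat F_v-F(x_v)\|\le3r$. Otherwise some $k$ estimates all have error above $r$.

There are at most $4^k$ such sets of estimates and $2^k$ nodes of level $0$. Markov's inequality for the product gives
$$\mathbb P\Big(\max_v\|\hat F_v-F(x_v)\|>3r\Big)\le(8S^2/r^2)^k.$$
Integrating, the second moment of this maximum is at most $72S^2k/(k-1)\le96S^2$. Also $L\bar R_0\le S$. ∎

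We now check the hypotheses of Proposition 4 on every sample path. A continuous variational inequality on a nonempty compact convex set has a solution [18, Corollary 2.2.5]. Apply this on $\operatorname{conv}\{z_i:i\in I\}$. We obtain $u$ in that hull with $\langle F(u),z_i-u\rangle\ge0$ for all $i\in I$. Pseudomonotonicity gives $\langle F(z_i),z_i-u\rangle\ge0$, so $u$ is $\delta$-good for all $i\in I$. This is (H1). In the same way, a solution in $B(x_0,D)$ gives (H2).

Proposition 4 and (10) now give
$$\operatorname{res}(\hat z)\le s/\bar t+(4000k^2+1)\,\delta.$$
Maximality of $k$ gives $2^{-k}\le16k^2/N$. Hence $s\le D/\sqrt N$ and
$$S\le4k\sqrt{(\sigma^2+23kL^2D^2)/N}.$$
Lemma 7 and $k\le\log_2N$ yield (2). ∎

## 5. Proof of Theorem 2

Run the same algorithm. Inequality (10) and Lemma 7 did not use pseudomonotonicity. If $\hat\varepsilon\le s/\bar t$, return $\hat z$.

Otherwise put $\delta'=\hat\varepsilon/(8000k^2)$. Since $X\subseteq B(x_0,D)$, condition (H1) implies (H2). By Proposition 4, (H1) must therefore fail for $\delta'$.

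The Knaster–Kuratowski–Mazurkiewicz lemma states the following. If closed sets $A_i$, $i\in I$, satisfy $\operatorname{conv}\{z_i:i\in J\}\subseteq\bigcup_{i\in J}A_i$ for all $J\subseteq I$, then they have a common point in $\operatorname{conv}\{z_i:i\in I\}$.

Apply its contrapositive to the sets of $\delta'$-good points. There are a nonempty set $J$ of operator steps and a point $y\in\operatorname{conv}\{z_i:i\in J\}$ with
$$\langle\hat F_i,y-z_i\rangle>\delta'\|y-z_i\|\qquad\text{for all }i\in J.$$
The inequalities are strict and involve only known vectors. So such a $y$ can be found without oracle calls, by enumerating sets $J$ and rational convex weights.

If $\delta>\delta'$, then (10) gives $\operatorname{res}(\hat z)\le(8000k^2+1)\delta$.

If $\delta\le\delta'$, then $y$ is an exact solution, by an argument of Aussel and Hadjisavvas [19]. Indeed $\langle F(z_i),y-z_i\rangle>0$ for all $i\in J$. Fix $x\in X$ and put $y_\theta=y+\theta(x-y)$. For small $\theta>0$ these strict inequalities also hold at $y_\theta$. Quasimonotonicity gives $\langle F(y_\theta),y_\theta-z_i\rangle\ge0$. Averaging with the weights that define $y$ gives $\langle F(y_\theta),x-y\rangle\ge0$. Now let $\theta\to0$.

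Finally, estimate $F$ at each of $y$ and $\hat z$ from $N$ fresh samples. Return the point with the smaller estimated residual. This adds at most the two estimation errors to the smaller true residual. Each error has root mean square at most $(\sigma+LD)/\sqrt N$. Lemma 7 now gives (2). ∎

## 6. Proof of Theorem 3

We use two standard devices.

*Scaling.* We construct an oracle $\tilde G$ on $B(0,R)$ with $\ell$-Lipschitz mean $G$. We then set
$$\tilde F(x,\xi)=a\,\tilde G(Rx/D,\xi),\qquad R=LD/(a\ell).$$
The mean $F$ is $L$-Lipschitz on $B(0,D)$. Residuals are multiplied by $a$ and variances by $a^2$.

*Hidden directions.* Let $u_1,\dots,u_n$ be a uniformly random orthonormal system in $\mathbb R^d$. Suppose a process has used only $u_1,\dots,u_m$ when it produces $x\in B(0,R)$. Given its history, $\mathbb E\langle u_i,x\rangle^2\le R^2/(d-n)$ for $i>m$. By Chebyshev's inequality, for large $d$, any fixed number of such inner products all lie below any fixed positive threshold with probability at least $11/12$.

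### 6.1 Part (b): a pseudomonotone chain

For $x\in\mathbb R^T$ and $t\ge0$, define
$$w_i(t)=\min\{1,(t-i+1)_+\}+(t-T)_+,\qquad \Phi_t(x)=\sum_{i=1}^Tw_i(t)e^{1-x_i}.$$
The function $\Phi_t(x)$ is convex in $x$. In $t$ it increases continuously and strictly from $0$ to $\infty$. Let $t(x)$ solve $\Phi_t(x)=1$, and put
$$p_i(x)=w_i(t(x))\,e^{1-x_i},\qquad H(x)=-p(x)/\|p(x)\|.$$
Then $p(x)$ is a probability vector, and $-p(x)$ is the gradient at $x$ of $\Phi_t$ with $t$ frozen at $t(x)$.

**Lemma 8.** The map $H$ is pseudomonotone and $2$-Lipschitz. Suppose some coordinate of $x$ is at most $1$, and let $j=j(x)$ be the first such index. Then:

1. $H(x)$ is supported on $\{1,\dots,j\}$ and is determined by $j$ and $x_1,\dots,x_{j-1}$.
2. $\langle H(x),x\rangle\ge-\sqrt T(1+\log T)$.

*Proof.* Suppose $\langle H(x),y-x\rangle\ge0$. Convexity gives $\Phi_{t(x)}(y)\ge1$, so $t(y)\le t(x)$. Hence $\Phi_{t(y)}(x)\le1=\Phi_{t(y)}(y)$. Convexity now gives $\langle H(y),y-x\rangle\ge0$.

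The slope of $\Phi_t(x)$ in $t$ is at least $\min_ie^{1-x_i}$, so $t(x)$ and $H$ are locally Lipschitz. Outside the null set where $t(x)\in\{1,\dots,T\}$, differentiation gives
$$dp_i=h_i\,dt-p_i\,dx_i,\qquad h_i=w_i'(t)e^{1-x_i}\ge0.$$
Since $\sum_idp_i=0$, we have $\|h\|_1\,dt=\langle p,dx\rangle$. Thus $\|dp\|\le2\|p\|\|dx\|$, and $\|dH\|\le\|dp\|/\|p\|\le2\|dx\|$. So $H$ is $2$-Lipschitz.

If $x_j\le1$, then $\Phi_j(x)\ge1$, so $t(x)\le j$ and $p_i=0$ for $i>j$. For $i<j$,
$$p_1+\dots+p_i=\min\Big\{1,\sum_{l\le i}e^{1-x_l}\Big\},$$
and $p_j$ is the remaining mass. This proves item 1.

In this case $p_i\le e^{1-x_i}$ for all $i$. Hence $\langle p,x\rangle\le1+\sum_ip_i\log(1/p_i)\le1+\log T$. Item 2 follows from $\|p\|\ge T^{-1/2}$. ∎

We add noise in the manner of Arjevani et al. [12]. Take $a=2\varepsilon$ and $\ell=2$, so that $R=\kappa/4$. Let $T$ be the largest integer with $2\sqrt T(1+\log T)\le R$. Then $T=\Theta(\kappa^2/\log^2\kappa)$.

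Let $U$ have random orthonormal columns $u_1,\dots,u_T$, and put $G(x)=UH(U^\top x)$. This map is pseudomonotone and $2$-Lipschitz, and $\|G\|\equiv1$.

Suppose $j(U^\top x)$ exists. In the interior of $B(0,R)$ the residual is $1$. On the boundary, item 2 gives
$$\|G(x)+\lambda x/R\|^2\ge1-\lambda+\lambda^2\ge3/4\qquad(\lambda\ge0).$$
So the residual at $x$ is at least $\sqrt3/2$.

Let $1/q=1+\sigma^2/a^2$. A sample $\xi$ consists of $T$ independent Bernoulli$(q)$ bits. To form $\tilde G(x,\xi)$, multiply the component of $G(x)$ along $u_j$ by $\xi_j/q$, where $j=j(U^\top x)$. If this index does not exist, return $G(x)$. The oracle is unbiased with variance at most $1/q-1$, so (V) holds after scaling.

Simulate the algorithm with a counter $m$ of revealed columns, initially $0$. While $m<T$, answer a query $x$ as if $j(U^\top x)$ were the first $j\le m$ with $\langle u_j,x\rangle\le1$, or $m+1$ if there is none. By item 1, the answer uses only $u_1,\dots,u_m$ unless $j=m+1$ and $\xi_j=1$. In that case reveal $u_{m+1}$ and increase $m$. Once $m=T$, answer truthfully.

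Bit $m+1$ of each sample is either unread or known to be $0$. So each call increases $m$ with conditional probability at most $q$. If $N\le T/(4q)$, Markov's inequality shows that $m<T$ at the end with probability at least $3/4$.

With probability at least $11/12$, we have $\langle u_{m+1},x\rangle\le1$ at every query or output $x$ produced while $m<T$. On this event the simulation coincides with the true run. Hence, with probability at least $2/3$, the true output has residual at least $\sqrt3/2$. After scaling,
$$\mathbb E\operatorname{res}\ge\tfrac23\cdot\tfrac{\sqrt3}2\cdot2\varepsilon>\varepsilon.$$
The same holds for some fixed $U$. This proves (b). ∎

### 6.2 Part (a)

With $\sigma=0$ the oracle above is exact, so it satisfies (S). This gives the term $\kappa^2/\log^2\kappa$.

For the other term, let $a=4\varepsilon$ and $1/q=1+\sigma^2/a^2$. Take $F\equiv\pm ae_1$ with a random sign, and $\tilde F=F\xi/q$ with $\xi\sim\text{Bernoulli}(q)$. If $N\le1/(4q)$, all answers are zero with probability at least $3/4$, independently of the sign. Every point has residual $a$ for at least one sign. So $\mathbb E\operatorname{res}\ge3a/8>\varepsilon$.

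The larger of the two lower bounds is at least half their sum. This proves (a). ∎

### 6.3 Part (c): the Minty class

We first build a Lipschitz map whose approximate fixed points lie only at the end of an arbitrarily long path. The idea comes from [20]; we give a self-contained construction. We then add a drift of size $1/R$ in a hidden direction. The drift creates a Minty point, but is small enough for the noise to conceal it.

**The path.** Let $u_1,\dots,u_T$ be orthonormal. Let $\gamma$ be the piecewise linear path with $\gamma(0)=0$ and $\gamma(i)=u_i$, extended by constants outside $[0,T]$. It is $\sqrt2$-Lipschitz, and
$$\|\gamma(t)-\gamma(t')\|\ge\tfrac13\min\{1,|t-t'|\}\qquad(t,t'\in[0,T]).\tag{11}$$
This is immediate for points on one segment, and for points on nonadjacent segments. For $t=i-\alpha$ and $t'=i+\beta$ on adjacent segments, the difference has coordinates $\alpha-\beta$ and $\beta$ along $u_i$ and $u_{i+1}$. Its norm is therefore at least $(\alpha+\beta)/\sqrt5$.

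Put $c=10^{-3}$, $P=\gamma([0,T])$ and $\rho(x)=\operatorname{dist}(x,P)$. When $\rho(x)<3c$, define
$$\tau(x)=\frac{\int_0^Tt\,\phi(x,t)\,dt}{\int_0^T\phi(x,t)\,dt},\qquad \phi(x,t)=\big(3c-\|x-\gamma(t)\|\big)_+ .$$
Writing $\rho=\rho(x)$ and $\tau=\tau(x)$, set
$$\Gamma_T(x)=\begin{cases}\gamma(\tau+1-2\rho/c),&\rho\le c,\\ (2-\rho/c)\,\gamma(\tau-1),&c\le\rho\le2c,\\ 0,&\rho\ge2c.\end{cases}$$
Then $\|\Gamma_T\|\le1$, and $\Gamma_T(x)=0$ for $\|x\|\ge2$.

**Lemma 9.**

1. $\Gamma_T$ is Lipschitz with an absolute constant.
2. $\|x-\Gamma_T(x)\|\ge c/4$ unless $\rho(x)<c/4$ and $\tau(x)>T-1$.
3. Let $0\le m\le T-2$, and suppose $\langle u_i,x\rangle\le1/4$ for all $i>m$. Then $\Gamma_T(x)=\Gamma_{m+2}(x)$, and $\tau(x)\le m+1$ if it is defined.

*Proof.* By (11), the support of $\phi(x,\cdot)$ in $[0,T]$ has diameter at most $18c$. Hence
$$\|x-\gamma(\tau(x))\|\le3c+18\sqrt2\,c<0.03.\tag{12}$$

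*Item 1.* On the open set $\{\rho<2.5c\}$, we have $\phi(x,\cdot)\ge c/4$ on an interval of length $c/(4\sqrt2)$. So the denominator of $\tau$ is at least an absolute constant.

If $x,x'$ lie in this set and $\|x-x'\|\le c$, their kernels are supported in a common interval of length $21c$. They differ pointwise by at most $\|x-x'\|$. Measuring $t$ from an endpoint of that interval shows that $\tau$ is locally Lipschitz with an absolute constant.

The same follows for $\Gamma_T$ on this set. On the open set $\{\rho>2c\}$ it vanishes. The two sets cover $\mathbb R^d$, which proves item 1.

*Item 2.* If $\rho<c/4$ and $\tau\le T-1$, then $\Gamma_T(x)=\gamma(\tau+h)$ with $h\in[1/2,1]$. By (11) and (12), its distance from $x$ is at least $1/6-0.03$.

If $\rho\ge c/4$ and $\Gamma_T(x)\in P$, the distance is at least $\rho$.

If $\Gamma_T(x)\notin P$, then $c<\rho<2c$ and $\tau>2$, because $P$ contains the segment $[0,u_1]$. Write $\gamma(\tau-1)=\alpha u_{i-1}+\beta u_i$ and $\gamma(\tau)=\alpha u_i+\beta u_{i+1}$, with $\alpha,\beta\ge0$ and $\alpha+\beta=1$. These vectors have norm at least $1/\sqrt2$, and the cosine of their angle lies in $[0,1/2]$. So $\gamma(\tau)$ is at distance at least $\sqrt{3/8}$ from every multiple of $\gamma(\tau-1)$. Now apply (12).

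*Item 3.* For $t\ge m+1$, the point $\gamma(t)$ has a coordinate at least $1/2$ along some $u_i$ with $i>m$. It is therefore at distance at least $1/4$ from $x$. Such $t$ affect neither $\min\{\rho,3c\}$ nor $\tau$. Thus $\tau\le m+1$, and the formula for $\Gamma_T$ evaluates $\gamma$ only up to $m+2$. ∎

**The operator.** Let $T=2N+2$, and let $u_1,\dots,u_T,v$ be a random orthonormal system. For $R\ge40/c$ and $\xi\sim\text{Bernoulli}(q)$, define
$$\tilde G(x,\xi)=x-\Gamma_T(x)-\big(\langle v,x\rangle-1/R\big)_+v-\frac{2\xi}{qR}\,v .$$
Every sample is $\ell$-Lipschitz for an absolute constant $\ell$. The noise is additive, with variance $4R^{-2}(1/q-1)$.

The mean $G$ satisfies the Minty condition on $B(0,R)$ at $x^*=Rv$. To see this, write $x=y+\alpha v$ with $y\perp v$. Then
$$\begin{aligned}\langle G(x),x-Rv\rangle&=\langle y-\Gamma_T(x),y\rangle+\big(2/R-\min\{\alpha,1/R\}\big)(R-\alpha)\\&\ge\|y\|^2-\|\Gamma_T(x)\|\,\|y\|+(R-\alpha)/R.\end{aligned}$$
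If $\|x\|\ge2$, then $\Gamma_T(x)=0$ and this is nonnegative. If $\|x\|<2$, it is at least $-1/4+(R-2)/R>0$.

**Hardness.** Simulate the algorithm by answering its $n$-th query $x^{(n)}$ with $x^{(n)}-\Gamma_{2n}(x^{(n)})$. Treat the output as $x^{(N+1)}$. Each $x^{(n)}$ depends only on the algorithm's randomness and on $u_1,\dots,u_{2n-2}$. So with probability at least $11/12$,
$$\langle v,x^{(n)}\rangle\le1/R,\qquad\langle u_i,x^{(n)}\rangle\le1/4\qquad(n\le N+1,\ i>2n-2).$$
If $N\le1/(4q)$, the first $N$ samples are all zero with probability at least $3/4$.

Both events hold with probability at least $2/3$. By item 3, the simulation then coincides with the true run. Its output $x$ satisfies
$$G(x)=x-\Gamma_T(x)-2v/R,$$
and $\tau(x)\le T-1$ if $\tau(x)$ is defined.

If $\|x\|<R$, item 2 gives a residual of at least $c/4-2/R\ge c/5$. If $\|x\|=R$, then $\Gamma_T(x)=0$ and $\|G(x)+\lambda x\|\ge R-2/R$ for all $\lambda\ge0$.

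Scale with $a=10\varepsilon/c$. Then $R=c\kappa/(10\ell)$, which is at least $40/c$ when $c_0$ is small. Choose $1/q=1+\sigma^2R^2/(4a^2)$, so that (V) holds. Whenever $N\le1/(4q)$, some fixed orthonormal system gives
$$\mathbb E\operatorname{res}\ge\tfrac23\cdot\tfrac c5\cdot a>\varepsilon.$$
Since $1/q=\Omega(\kappa^2\sigma^2/\varepsilon^2)$, this proves (c). ∎

## 7. Scope

The upper and lower bounds for pseudomonotone problems differ by logarithmic factors. The algorithm needs the radius $D$ and the budget $N$ in advance. Its constants are large, and we make no claim about practical speed. Theorem 2 bounds oracle calls only, since we give no time bound for its final search. The lower bounds are high-dimensional and use noise with bounded variance. They do not address uniformly bounded noise.
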